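# Sharp Karhunen–Loève Theorems for Point Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picard, Rivoirard, Roche and Panaretos proved that the expansion of a point process along its principal measures converges in $\mathcal H^{-1}$, provided the covariance kernel is continuous with positive eigenvalues. We determine all Besov classes of test functions over which this expansion converges uniformly, assuming only that the number of points has a second moment. Convergence over the unit ball of $B^s_{p,q}$ holds for every such process if and only if $s>\max(1/p,1/2)$, and we find the optimal rate throughout this range. For a modulus of continuity $\omega$, the criterion is $\omega(\delta)=o(\sqrt\delta)$. All the negative statements are witnessed by one process with four points and constant intensity. In the norm $\mathcal H^{-1}$ we also obtain the sharp asymptotic constant, which Poisson processes attain.

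**Keywords:** point processes, Karhunen–Loève expansion, PCA, Besov spaces.

## 1. Introduction

Spike trains, earthquake catalogues and single-cell profiles are often observed as replicated point patterns. Principal component analysis summarizes each replicate by a few scores. Such a summary is useful to the extent that it preserves the statistics $\sum_T\varphi(T)$, where $T$ runs over the points of the pattern. One therefore wants to know which classes of functions $\varphi$ are recovered uniformly, and how many components this takes.

Carrizo Vergara [3] expanded general random measures in series that converge in mean square against each fixed bounded function. Picard, Rivoirard, Roche and Panaretos [10] applied functional PCA to the cumulative mass function of a point process, and called the derivatives of the eigenfunctions *principal measures*. Their main result [10, Theorem 3.2] is mean-square convergence of the resulting expansion in $\mathcal H^{-1}$. It assumes a continuous covariance kernel with positive eigenvalues, and gives no rate. They also observe that convergence in total variation cannot be expected.

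Stronger modes of convergence are known for general processes. Steinwart [12] obtains rates in the interpolation spaces between $\mathbb L^2$ and the reproducing kernel Hilbert space. For a homogeneous Poisson process these are Sobolev spaces, but in general they depend on the process. The expansions of Murphy [9] and Rademacher [11] adapt the eigenbasis to the Hilbert norm of interest. Here we keep the principal measures of [10] and vary the norm. To our knowledge, [10, Theorem 3.2] is the strongest uniform result available for this expansion and general point processes.

Our main result, Theorem 3.2, identifies the exact range of convergence on the Besov scale and the optimal rate, under a second moment condition alone. In particular, the expansion converges in $\mathcal H^{-s}$ for all $s>1/2$, with mean squared error $O(J^{1-2s})$ after $J$ terms when $s<3/2$.

One might expect convergence over every Hölder ball, since this is true for the homogeneous Poisson process. We show that it fails for all exponents up to and including $1/2$. The counterexample satisfies all the hypotheses of [10], and Theorem 3.4 gives the exact criterion. Finally, Theorem 4.3 gives the sharp constant in $\mathcal H^{-1}$.

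Section 2 fixes the setting. Section 3 states the convergence theorems, and Section 4 studies the processes that make them sharp. Section 5 lists remaining questions. The proofs are in Sections 6 and 7.

### Notation

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $\mathbb L^2([0,1])$, and $p'$ for the conjugate exponent of $p$. For a finite signed measure $\mu$ on $[0,1]$, let $\mu(\varphi)=\int\varphi\,d\mu$ and $F_\mu(t)=\mu([0,t])$. Put $Sg(t)=\int_t^1g$. For $g\in\mathbb L^2$ and absolutely continuous $\varphi$, Fubini's theorem gives
$$
\langle F_\mu,g\rangle=\mu(Sg),\qquad \mu(\varphi-\varphi(1))=-\langle F_\mu,\varphi'\rangle. \tag{1}
$$
The positive constants $c,C$ may depend on $s,p,q$ and may change from line to line.

## 2. Principal measures and truncation error

Let $\Pi$ be a point process on $[0,1]$, viewed as a random measure. Our standing assumption is
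$$
m^2:=\mathbb E\big[\Pi([0,1])^2\big]<\infty. \tag{2}
$$
Set $W=\mathbb E\Pi$, $\Delta=\Pi-W$ and $F=F_\Delta$. Let $C_\Delta=\mathbb E[\Delta\otimes\Delta]$ be the covariance measure. Let $\Gamma$ be the integral operator with kernel $K_\Delta(s,t)=\mathbb E[F(s)F(t)]$, so that $\langle\Gamma g,g\rangle=\operatorname{Var}\Pi(Sg)$.

Denote by $\lambda_1\ge\lambda_2\ge\cdots$ the positive eigenvalues of $\Gamma$, and by $(\eta_j)$ any associated orthonormal eigenfunctions. The scores and principal measures are
$$
\xi_j=\lambda_j^{-1/2}\langle F,\eta_j\rangle,\qquad \mu_j(B)=\lambda_j^{-1/2}\,\mathbb E[\xi_j\Delta(B)].
$$
The scores are centered and orthonormal. Each $\mu_j$ is a finite signed measure with $F_{\mu_j}=\lambda_j^{-1}\Gamma\eta_j=\eta_j$ a.e. These definitions agree with those of [10], but need no continuity. If $\Gamma$ has finite rank, all later terms are taken to be zero.

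We study the remainder
$$
R_J=\Pi-W-\sum_{j\le J}\sqrt{\lambda_j}\,\xi_j\mu_j .
$$
For a class $\mathcal F$ of continuous functions, define
$$
\|\mu\|_{\mathcal F}=\sup_{\varphi\in\mathcal F}|\mu(\varphi)|,\qquad \mathcal E_J(\mathcal F)=\big(\mathbb E\|R_J\|_{\mathcal F}^2\big)^{1/2}.
$$
We consider two families of classes.

- For $s>0$ and $1\le p,q\le\infty$, the class $\mathcal B^s_{p,q}$ consists of the continuous functions in the unit ball of the Besov space $B^s_{p,q}(\mathbb R)$ that vanish at $1$. Recall that $B^s_{2,2}=H^s$, and that $B^s_{\infty,\infty}$ is the Hölder space when $s<1$.
- A *modulus* is a nonzero, continuous, concave, non-decreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$. The class $\mathcal C^\omega$ consists of the functions with $\varphi(1)=0$ and $|\varphi(x)-\varphi(y)|\le\omega(|x-y|)$.

The condition $\varphi(1)=0$ is needed because $\Gamma$ does not see a random mass placed at $1$. The norm of [10] is
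$$
\|\mu\|_{\mathcal H^{-1}}=\sup\{|\mu(\varphi)|:\varphi\in H^1_0(0,1),\ \|\varphi\|^2+\|\varphi'\|^2\le1\},
$$
which is at most $C\|\mu\|_{\mathcal B^1_{2,2}}$.

## 3. Optimal Karhunen–Loève theorems and a Mercer theorem

The upper bounds rest on three estimates that hold for every process. Let $\nu(B)=\mathbb E[\Pi([0,1])\Pi(B)]$, a measure of mass $m^2$.

**Proposition 3.1.** *Under (2), for all $J\ge1$:*

1. *$\mathbb E[R_J(\varphi)^2]\le\int\varphi^2d\nu$ for every bounded Borel function $\varphi$;*
2. *$\lambda_{J+1}\le m^2/(4J^2)$, and hence*
$$\mathbb E\langle F_{R_J},g\rangle^2\le \frac{m^2\|g\|^2}{4J^2},\qquad \mathbb E\|F_{R_J}\|^2\le \frac{m^2}{2J};$$
3. *$(\mathbb E\|R_J\|_{TV}^2)^{1/2}\le m(2+\sqrt J)$.*

For given $s,p,q$, set
$$
\sigma=\max(1/p,1/2),\qquad \tau=s-\sigma,\qquad
r_J=\begin{cases}J^{-\tau},&0<\tau<1,\\ J^{-1}(\log J)^{\max(1/2,\,1/q')},&\tau=1,\\ J^{-1},&\tau>1.\end{cases}
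$$

**Theorem 3.2 (Sharp Karhunen–Loève theorem).** *Let $s>0$ and $1\le p,q\le\infty$. Then $\mathcal E_J(\mathcal B^s_{p,q})\to0$ for every point process satisfying (2) if and only if*
$$s>\max(1/p,1/2).$$
*In that case, for every such process and every choice of eigenfunctions,*
$$
\mathcal E_J(\mathcal B^s_{p,q})\le C\,m\,r_J\qquad(J\ge2), \tag{3}
$$
*where $C$ depends only on $s,p,q$. Moreover, $\|R_J\|_{\mathcal B^s_{p,q}}\to0$ almost surely.*

*The rate is optimal: there is $c>0$ such that, for infinitely many $J$, some simple process with exactly four points satisfies $\mathcal E_J(\mathcal B^s_{p,q})\ge c\,r_J$.*

**Remark 3.3.** The case $s=1$, $p=q=2$ gives [10, Theorem 3.2] without its continuity and positivity assumptions, and with mean squared error $O(1/J)$. The restriction $s>1/p$ is the one imposed by Dirac masses. For $p>2$, the further restriction $s>1/2$ comes from the principal measures themselves.

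The next result is an analogue of the Dini–Lipschitz test for Fourier series.

**Theorem 3.4 (Dini–Lipschitz criterion).** *For every modulus $\omega$ and every process satisfying (2),*
$$
\mathcal E_J(\mathcal C^\omega)\le4m\sqrt J\,\omega(1/J).
$$
*The error tends to zero for all such processes if and only if $\omega(\delta)=o(\sqrt\delta)$ as $\delta\to0$.*

**Remark 3.5.** For a homogeneous Poisson process, the eigenfunctions computed in [10, Section 4] give $R_J(\varphi)=\Delta(\varphi-\varphi_J)$. Here $\varphi_J$ is the $J$-th partial sum of $\varphi$ in the basis $\sqrt2\cos(\pi(j-\frac12)t)$. Lebesgue's estimate [14] then bounds the error by a multiple of $\omega(1/J)\log J$. For general processes $\log J$ must be replaced by $\sqrt J$, which is the order of the Kadec–Snobar bound for projections of rank $J$ [5].

We also strengthen the Mercer theorem [10, Theorem 3.4], which asserts convergence in $\mathcal H^{-2}$. Here $\mathcal H^{-s}$ denotes the dual of the space of functions in $H^s(\mathbb R^2)$ supported in $[0,1]^2$.

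**Corollary 3.6 (Mercer theorem).** *Under (2), for $1<s<3$ and $J\ge2$,*
$$
\Big\|C_\Delta-\sum_{j\le J}\lambda_j\,\mu_j\otimes\mu_j\Big\|_{\mathcal H^{-s}}\le Cm^2J^{1-s}.
$$

## 4. Study of eigenelements for extremal processes

All lower bounds in this section hold for every choice of eigenfunctions. They use only test functions compactly supported in $(0,1)$.

### 4.1. A process with four points

**Theorem 4.1.** *There is a simple point process with exactly four points and $W=4\,dt$, whose kernel $K_\Delta$ is continuous and whose operator $\Gamma$ is injective, with the following property. There are integers $J_n<J_n'$, both of order $4^n$, such that for all $n\ge3$, $s>0$, $1\le p,q\le\infty$ and every modulus $\omega$,*
$$
\max_{J\in\{J_n,J_n'\}}\mathcal E_J(\mathcal B^s_{p,q})\ge c\,4^{-n\tau},\qquad
\max_{J\in\{J_n,J_n'\}}\mathcal E_J(\mathcal C^\omega)\ge c\,2^n\omega(4^{-n}).
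$$

The process has the form $\{X,TX,Y,TY\}$, where $T$ flips the binary digits in odd positions. When $X$ and $Y$ are independent and uniform, each scale $4^{-n}$ carries about $4^n$ localized eigenfunctions with one common eigenvalue. A similar phenomenon is familiar for quantum graphs [7]. A slight dependence between $X$ and $Y$ then splits off an eigenspace whose projection spreads each point over about $4^n$ cells.

### 4.2. Saturation of the rate

Theorem 4.1 shows that (3) is optimal when $\tau<1$. The remaining range is covered by finitely supported processes that depend on $J$.

**Proposition 4.2.** *Let $\tau\ge1$. For every sufficiently large power of two $M$, there are a simple process with four points and an index $J\in[M,4M]$ such that $\mathcal E_J(\mathcal B^s_{p,q})\ge c\,r_J$.*

### 4.3. Poisson processes and the sharp constant

Let $w$ be the density of the absolutely continuous part of $W$, and put
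$$
c_W=\frac1{\pi^2}\Big(\int_0^1\sqrt{w(t)}\,dt\Big)^2 .
$$

**Theorem 4.3.** *Every simple point process satisfying (2) obeys*
$$
\limsup_{J\to\infty}J\,\mathbb E\|R_J\|^2_{\mathcal H^{-1}}\le c_W .
$$
*If its second factorial moment measure has a density with respect to $W\otimes W$, then*
$$
j^2\lambda_j\to c_W\qquad\text{and}\qquad J\,\mathbb E\|R_J\|_{\mathcal H^{-1}}^2\to c_W .
$$

Thus, among simple processes with a given diffuse intensity, the Poisson process is asymptotically the hardest to approximate in $\mathcal H^{-1}$. The second assertion covers every process with a pair correlation function, including the stationary linear Hawkes processes [4]. It extends the first-order eigenvalue asymptotics of [10, Section 4].

Some hypothesis is needed for the second assertion. For the process constructed in Section 7.1, $\lambda_j$ is constant on $(J_n,J_n']$ and $J_n'\ge(1+c)J_n$, so $j^2\lambda_j$ has no limit.

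## 5. Perspectives

Theorems 3.2 and 3.4 settle the question over the class of all square-integrable processes. Smaller classes may behave better, as Remark 3.5 shows. In particular, the Hölder threshold for processes with a bounded pair correlation function is not determined here. We do not claim that the rate in Corollary 3.6 is optimal, and we have not treated spatial processes.

## 6. Proofs of Section 3

We use the following standard facts on Besov spaces [8, 13]. Fix an integer $r>s+1$ and a compactly supported orthonormal wavelet basis of class $C^r$. Write it as $\psi_{kl}=2^{k/2}\psi(2^k\cdot-l)$ for $k\ge0$, with the scaling functions at level $k=-1$. If $\varphi=\sum c_{kl}\psi_{kl}$ and $c_k=(c_{kl})_l$, then
$$
\|\varphi\|_{B^s_{p,q}}\asymp\big\|\big(2^{k(s+1/2-1/p)}\|c_k\|_{\ell^p}\big)_k\big\|_{\ell^q}. \tag{4}
$$
We also have
$$
\|\varphi\|_{B^s_{p,q}}\le C\|\varphi\|_{L^p}^{1-s/r}\|\varphi\|_{W^{r,p}}^{s/r}, \tag{5}
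$$
and, for $s>1$ and $\varphi$ supported in $[0,1]$,
$$
\|\varphi\|_{B^s_{p,q}}\le C\|\varphi'\|_{B^{s-1}_{p,q}}. \tag{6}
$$

### 6.1. Proof of Proposition 3.1

We have $\sqrt{\lambda_j}\mu_j(\varphi)=\mathbb E[\xi_j\Delta(\varphi)]$. So $R_J(\varphi)$ is the residual of the orthogonal projection of $\Delta(\varphi)$ on $\xi_1,\dots,\xi_J$. By Cauchy–Schwarz, $\Pi(\varphi)^2\le\Pi([0,1])\Pi(\varphi^2)$. Therefore
$$
\mathbb E[R_J(\varphi)^2]\le\operatorname{Var}\Pi(\varphi)\le\int\varphi^2d\nu, \tag{7}
$$
which is the first point.

The second point uses the adaptive partition argument of Birman and Solomyak [2].

**Lemma 6.1.** *Let $\kappa$ be a positive measure on $[0,1]$ of mass at most $a>0$. On some subspace of $\mathbb L^2$ of codimension at most $J$, we have $\int(Sg)^2d\kappa\le a\|g\|^2/(4J^2)$.*

*Proof.* Take quantiles $0=t_0\le\dots\le t_J=1$ of the measure $dt+\kappa/a$. The open intervals $I_i=(t_{i-1},t_i)$ then satisfy $|I_i|+\kappa(I_i)/a\le2/J$, so $|I_i|\kappa(I_i)\le a/J^2$.

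Impose $\int_{I_i}g=0$ for every $i$. Then $Sg$ vanishes at all the $t_i$, and on $I_i$,
$$
(Sg)^2\le\tfrac14\Big(\int_{I_i}|g|\Big)^2\le\tfrac14|I_i|\int_{I_i}g^2 .
$$
Integrate against $\kappa$ and sum over $i$. ∎

By (7), $\langle\Gamma g,g\rangle\le\int(Sg)^2d\nu$. The lemma and the min–max principle give the bound on $\lambda_{J+1}$. The two consequences follow because the covariance operator of $F_{R_J}$ is $\sum_{j>J}\lambda_j\eta_j\otimes\eta_j$ and $\sum_{i\ge J}i^{-2}\le2/J$.

For the third point, (7) gives $|\sqrt{\lambda_j}\mu_j(\varphi)|\le\|\varphi\|_{L^2(\nu)}$. Hence $\sqrt{\lambda_j}\mu_j=f_j\nu$ with $\int f_j^2d\nu\le1$, and
$$
\mathbb E\Big\|\sum_{j\le J}\sqrt{\lambda_j}\xi_j\mu_j\Big\|_{TV}^2\le m^2\,\mathbb E\int\Big(\sum_{j\le J}\xi_jf_j\Big)^2d\nu\le m^2J .
$$
It remains to add $(\mathbb E\|\Delta\|^2_{TV})^{1/2}\le2m$. ∎

### 6.2. Proof of Theorem 3.2

Necessity of $\tau>0$ follows from Theorem 4.1. Optimality of the rate follows from Theorem 4.1 and Proposition 4.2. We now assume $\tau>0$ and prove the upper bounds.

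For a measure $\mu$, set
$$
Y_k(\mu)^2=2^{-k}\sum_l\langle F_\mu,\psi_{kl}'\rangle^2 .
$$
Only $O(2^k)$ wavelets of level $k$ meet $[0,1]$.

We bound $\mathbb E\,Y_k(R_J)^2$ in two ways. First, by (1), Proposition 3.1(1) and $\sum_l\psi_{kl}^2\le C2^k$, it is at most $Cm^2$. Second, by Proposition 3.1(2) and $\|\psi_{kl}'\|^2\le C4^k$, it is at most $Cm^24^k/J^2$. Thus
$$
\mathbb E\,Y_k(R_J)^2\le Cm^2\min(1,4^k/J^2). \tag{8}
$$

Let $\|\varphi\|_{B^s_{p,q}}\le1$. Since $s>1/p$, its wavelet series converges uniformly. By Hölder's inequality, the $O(2^k)$ relevant coefficients at level $k$ have Euclidean norm at most $C2^{k(\sigma-1/p)}\|c_k\|_{\ell^p}$. Using (1) and (4),
$$
|R_J(\varphi-\varphi(1))|\le C\sum_k2^{k(\sigma+1/2-1/p)}\|c_k\|_{\ell^p}Y_k(R_J)\le C\big\|\big(2^{-k\tau}Y_k(R_J)\big)_k\big\|_{\ell^{q'}}. \tag{9}
$$
Put $b=\min(q',2)$ and bound the $\ell^{q'}$ norm by the $\ell^b$ norm. Since $b\le2$, Minkowski's inequality and (8) bound the $L^2(\mathbb P)$ norm of the right side by
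$$
Cm\big\|\big(2^{-k\tau}\min(1,2^k/J)\big)_k\big\|_{\ell^b}\le Cm\,r_J .
$$
This proves (3).

For almost sure convergence, fix $0<\tau_0<\min(\tau,1)$ and define the Hilbert seminorm
$$
|\mu|_*^2=\sum_k4^{-k\tau_0}Y_k(\mu)^2 .
$$
By (9), $\|R_J\|_{\mathcal B^s_{p,q}}\le C|R_J|_*$. By (8), $\mathbb E|R_J|_*^2\le Cm^2J^{-2\tau_0}$.

The Rademacher–Menshov inequality states that $2^n$ orthogonal random variables $X_j$ satisfy
$$
\mathbb E\max_i(X_1+\dots+X_i)^2\le(n+1)^2\sum_j\mathbb EX_j^2 .
$$
Applying it to each wavelet coordinate and summing gives
$$
\mathbb E\max_{2^n\le J\le2^{n+1}}|R_J|_*^2\le Cm^2(n+1)^24^{-n\tau_0}.
$$
These bounds are summable in $n$, so $|R_J|_*\to0$ almost surely. ∎

### 6.3. Proof of Theorem 3.4

Let $\varphi\in\mathcal C^\omega$, and let $g$ be its piecewise linear interpolant at the points $i/J$. Then $g(1)=0$, $\|\varphi-g\|_\infty\le\omega(1/J)$ and $\|g'\|\le J\omega(1/J)$. By (1),
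$$
|R_J(\varphi)|\le\omega(1/J)\big(\|R_J\|_{TV}+J\|F_{R_J}\|\big).
$$
Proposition 3.1 gives the stated bound, since $2+\sqrt J+\sqrt{J/2}\le4\sqrt J$.

Conversely, suppose that $\omega(\delta)/\sqrt\delta$ does not tend to zero. By monotonicity of $\omega$, neither does $2^n\omega(4^{-n})$, and Theorem 4.1 applies. ∎

### 6.4. Proof of Corollary 3.6

By orthogonality, the measure to be estimated equals $\mathbb E[R_J\otimes R_J]$. The test functions are continuous and vanish on the boundary of the square. We may therefore replace $R_J$ by $\widetilde R_J=R_J-R_J([0,1])\delta_1$.

Since $(1+x^2+y^2)^2\ge(1+x^2)(1+y^2)$, the Fourier transform gives
$$
\|\widetilde R_J\otimes\widetilde R_J\|_{H^{-s}(\mathbb R^2)}\le C\|\widetilde R_J\|^2_{H^{-s/2}(\mathbb R)} .
$$
Apply (8) and (9) with $p=q=2$ and smoothness $s/2$. The expectation of the right side is at most $Cm^2J^{1-s}$. ∎

## 7. Proofs of Section 4

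### 7.1. Proof of Theorem 4.1

Let $T$ flip the binary digits in positions $1,3,5,\dots$. Identities involving $T$ hold almost everywhere. The map $T$ is a measure-preserving involution. It exchanges the two halves of $[0,1]$ and satisfies $T(1-x)=1-Tx$.

Fix $n\ge1$ and $\ell=4^{-n}$. We call the intervals $[a,a+\ell]\subset[0,1]$ with $a\in\ell\mathbb Z$ *cells*. The map $T$ sends a cell $Q=[a,a+\ell]$ onto a cell $TQ=[a^*,a^*+\ell]$, and
$$
T(a+\ell x)=a^*+\ell\,Tx\qquad(0<x<1). \tag{10}
$$
For $f$ supported in $[0,1]$, write $f_Q(t)=f((t-a)/\ell)$.

**Step 1: a profile.** Consider the functions $h\in H^1(0,1)$ with $h(0)=0$ and $h(1-x)=h(x)$, normed by $\|h'\|$. On this Hilbert space the symmetric form $\langle h-h\circ T,g\rangle$ is compact. Its quadratic form is $\frac12\|h-h\circ T\|^2$. This is nonzero for $h(x)=\min(x,1-x)$, because $Tx$ is close to $2/3$ when $x$ is close to $0$.

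So there are $\theta>0$ and $h$ in this space, with $\|h'\|=1$, such that $d=h-h\circ T$ satisfies
$$
\langle d,g\rangle=\theta\langle h',g'\rangle
$$
for every $g$ in the space.

Both sides vanish when $g$ is constant. Both also vanish when $g(1-x)=-g(x)$, since $d$ is symmetric and $h'$ is antisymmetric about $1/2$. The identity therefore holds for all $g\in H^1(0,1)$. It follows that
$$
-\theta h''=d,\qquad h(0)=h(1)=h'(0)=h'(1)=0,
$$
with $d$ bounded and nonzero. Extended by zero, $h$ has a Lipschitz derivative on $\mathbb R$.

**Step 2: localized eigenfunctions.** Put $Af=f+f\circ T$, a self-adjoint operator with $A^2=2A$. For a cell $Q\subset[0,1/2]$, define
$$
H_Q=h_Q-h_{TQ},\qquad e_Q=-\sqrt{\ell/2}\,H_Q' .
$$
For fixed $n$, the $e_Q$ are orthonormal. They vanish at $0$ and $1$, and $Se_Q=\sqrt{\ell/2}\,H_Q$. By (10),
$$
AH_Q=d_Q-d_{TQ}=-\theta\ell^2H_Q'',\qquad\text{so}\qquad ASe_Q=\theta\ell^2e_Q' . \tag{11}
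$$
In particular, $e_Q'$ is bounded, $T$-invariant and has integral zero. Integration by parts gives
$$
\langle e_Q',ASg\rangle=2\langle e_Q',Sg\rangle=2\langle e_Q,g\rangle. \tag{12}
$$

Let $X$ and $Y$ be uniform on $[0,1]$, and set
$$
\Pi=\delta_X+\delta_{TX}+\delta_Y+\delta_{TY},\qquad\text{so that}\qquad\Pi(\varphi)=A\varphi(X)+A\varphi(Y).
$$
Let $\Gamma_0$ be the covariance operator when $X$ and $Y$ are independent. Then
$$
\langle\Gamma_0f,g\rangle=2\operatorname{Cov}\big(ASf(X),ASg(X)\big).
$$
Equations (11) and (12) give
$$
\Gamma_0e_Q=4\theta16^{-n}e_Q . \tag{13}
$$

**Step 3: splitting off an eigenspace.** Let $n\ge2$ and $N=4^{n-2}$. Let $\mathcal Q$ be the set of $N$ cells in $[0,1/16]$, and $\mathcal I$ the set of $N$ cells in $[1/16,1/8]$. Take a Hadamard matrix $(b_{IQ})$ of order $N$, that is, a matrix with entries $\pm1$ and orthogonal rows. The functions
$$
v_I=\frac1{\sqrt2}\Big(e_I+N^{-1/2}\sum_{Q\in\mathcal Q}b_{IQ}e_Q\Big),\qquad I\in\mathcal I,
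$$
are orthonormal. Let $V_n$ be their span and $P_n$ the orthogonal projection on $V_n$. By (13), the spaces $V_n$ are mutually orthogonal.

The kernel $k_n(x,y)=\sum_Iv_I'(x)v_I'(y)$ is bounded and has zero marginals. Choose $\varepsilon_n>0$ such that

- $\varepsilon_n\|k_n\|_\infty\le2^{-n}$ and $8\varepsilon_n\le\theta16^{-n}$;
- $\Lambda_n:=4\theta16^{-n}+8\varepsilon_n$ is not an eigenvalue of $\Gamma_0$.

Give $(X,Y)$ the density $1+\sum_{n\ge2}\varepsilon_nk_n$. This density is at least $1/2$ and has uniform marginals.

The resulting process is simple and has $W=4\,dt$. Its kernel $K_\Delta$ is continuous because $\mathbb E\,\Pi(B)^2\le16|B|$. By (12), its covariance operator is
$$
\Gamma=\Gamma_0+8\sum_{n\ge2}\varepsilon_nP_n .
$$
The $\Lambda_n$ decrease strictly, and $\Gamma=\Gamma_0$ on the orthogonal complement of all the $V_n$. Hence $V_n$ is the whole eigenspace of $\Gamma$ for $\Lambda_n$.

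Let $J_n$ be the number of eigenvalues larger than $\Lambda_n$, counted with multiplicity, and let $J_n'=J_n+N$. For $n\ge3$ we have $J_n\ge\dim V_{n-1}=4^{n-3}$. Proposition 3.1(2) gives $J_n'\le C4^n$. Whatever eigenfunctions are chosen,
$$
D_n:=R_{J_n}-R_{J_n'}\qquad\text{satisfies}\qquad F_{D_n}=P_nF .
$$

**Step 4: test functions.** Since $h''\ne0$, there is $\chi\in C_c^\infty(0,1)$ with $\langle h',\chi'\rangle=1$. On a cell $I\in\mathcal I$ we have $P_nF=\langle F,v_I\rangle e_I/\sqrt2$. Moreover,
$$
\langle e_I,(\chi_I)'\rangle=-(2\ell)^{-1/2},\qquad \langle F,e_Q\rangle=\sqrt{\ell/2}\,\Pi(H_Q),
$$
where the second identity uses $W(H_Q)=0$. Thus (1) yields
$$
D_n(\chi_I)=\frac14\Big(\Pi(H_I)+N^{-1/2}\sum_{Q\in\mathcal Q}b_{IQ}\Pi(H_Q)\Big).
$$

Suppose that $Y\in[1/4,1/2]$ and $X\in[0,1/8]$. By (11), $\Pi(H_Q)=d_Q(X)$ for every cell $Q\subset[0,1/8]$. Let $z$ be the value of $d$ at the fractional part of $X/\ell$. There are two cases.

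- If $X\in[0,1/16]$, then $|D_n(\chi_I)|=|z|/(4\sqrt N)$ for all $N$ cells $I\in\mathcal I$.
- If $X\in I$ for some $I\in\mathcal I$, then $|D_n(\chi_I)|=|z|/4$.

The density of $(X,Y)$ is at least $1/2$. So the expectation of $z^2$ restricted to either event is at least $\|d\|^2/128$. Therefore
$$
\mathbb E\Big(\sum_{I\in\mathcal I}|D_n(\chi_I)|\Big)^2\ge\frac c\ell,\qquad \mathbb E\max_{I\in\mathcal I}|D_n(\chi_I)|^2\ge c. \tag{14}
$$

Let $\varphi=\sum_I\pm\chi_I$, with arbitrary signs. By (5),
$$
\|\varphi\|_{B^s_{p,q}}\le C\ell^{-s},\qquad \|\chi_I\|_{B^s_{p,q}}\le C\ell^{1/p-s}.
$$
By concavity and monotonicity of $\omega$,
$$
|\varphi(x)-\varphi(y)|\le C\min(1,|x-y|/\ell)\le C\,\omega(|x-y|)/\omega(\ell).
$$
Combining these bounds with (14) gives
$$
\big(\mathbb E\|D_n\|^2_{\mathcal B^s_{p,q}}\big)^{1/2}\ge c\max(\ell^{s-1/2},\ell^{s-1/p})=c\,\ell^\tau,\qquad
\big(\mathbb E\|D_n\|^2_{\mathcal C^\omega}\big)^{1/2}\ge c\,\frac{\omega(\ell)}{\sqrt\ell}.
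$$
The triangle inequality proves both lower bounds of the theorem.

**Step 5: injectivity.** Suppose that $\Gamma g=0$. Then $\Gamma_0g=0$, so $ASg$ is constant. Let $\bar g(Q)$ be the mean of $g$ on a cell $Q=[a,a+\ell]$, and put $\delta_Q=\|g-\bar g(Q)\|_{L^2(Q)}$. For $0<x<1$,
$$
|Sg(a+\ell x)-Sg(a)+\ell\bar g(Q)x|\le\sqrt\ell\,\delta_Q .
$$
Applying this on $Q$ and $TQ$, and using (10), we get
$$
\ell\operatorname{Var}\big(\bar g(Q)X+\bar g(TQ)\,TX\big)\le(\delta_Q+\delta_{TQ})^2 .
$$
The variables $1$, $X$ and $TX$ are linearly independent, so the left side is at least $c\,\ell\bar g(Q)^2$. Summing over all cells gives $\sum_Q\ell\bar g(Q)^2\le C\sum_Q\delta_Q^2$. As $n\to\infty$, the left side tends to $\|g\|^2$ and the right side to zero. Hence $g=0$. ∎

### 7.2. Proof of Proposition 4.2

**Step 1: a family of processes.** Let $M=2^{n-2}$, $\ell=2^{-n}$ and $x_i=(i-\frac12)\ell$ for $1\le i\le2M$. The functions
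$$
e_i=\ell^{-1/2}\big(\mathbf 1_{\{|t-x_i|<\ell/4\}}+\mathbf 1_{\{|t-1+x_i|<\ell/4\}}\big)
$$
are orthonormal and symmetric about $1/2$. We identify $u\in\mathbb R^{2M}$ with $\sum_iu(i)e_i$.

Take two nonempty orthonormal families $(u_\alpha)$ and $(g_\alpha)$ with the same index set. The first is supported on $\{i\le M\}$ and the second on $\{i>M\}$. The matrix $b(i,i')=\sum_\alpha u_\alpha(i)g_\alpha(i')$ has entries in $[-1,1]$.

Fix $0<\beta\le1/2$. Draw indices $U\le M<U'$ and signs $\zeta,\zeta'$ with joint probability mass function
$$
\frac{1+\beta\zeta\zeta'b(U,U')}{4M^2}. \tag{15}
$$
Let $\Pi$ consist of the four points
$$
x_U+\zeta\ell/4,\qquad 1-x_U+\zeta\ell/4,\qquad x_{U'}+\zeta'\ell/4,\qquad 1-x_{U'}+\zeta'\ell/4 .
$$
Then
$$
F=F_0-\frac{\sqrt\ell}2(\zeta e_U+\zeta'e_{U'}),
$$
where $F_0=\mathbb E[F\mid U,U']$ is antisymmetric about $1/2$ and has a law independent of $\beta$.

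The two terms are uncorrelated and lie in orthogonal subspaces. The covariance operator of $F_0$ has rank at most $2M$. That of the second term acts on $\mathbb R^{2M}$ as
$$
\frac\ell{4M}\Big(\mathrm{Id}+\frac\beta M(b+b^\top)\Big).
$$
Its smallest eigenvalue on $\mathbb R^{2M}$ has eigenspace $V=\operatorname{span}\{u_\alpha-g_\alpha\}$, of dimension at most $M$.

Choose $\beta$ so that this eigenvalue is not an eigenvalue of the covariance operator of $F_0$. Then $V$ is a whole eigenspace of $\Gamma$. It corresponds to indices $J<j\le J'$ with $M\le J<J'\le4M$.

For $\varphi\in C^1$ supported in $(1/4,1/2)$, equation (1) gives
$$
(R_J-R_{J'})(\varphi)=-\frac{\sqrt\ell}4\sum_\alpha\big(\zeta u_\alpha(U)-\zeta'g_\alpha(U')\big)\langle g_\alpha,\varphi'\rangle .
$$
The law (15) dominates half the uniform law. Under the uniform law, we average over $\zeta'$ by Jensen's inequality and obtain
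$$
\mathbb E\|R_J-R_{J'}\|^2_{\mathcal B^s_{p,q}}\ge\frac{\ell^2}8\,\mathbb E\sup_\varphi\Big|\sum_\alpha Z_\alpha\langle g_\alpha,\varphi'\rangle\Big|^2. \tag{16}
$$
The supremum is over such functions in $\mathcal B^s_{p,q}$, and $Z_\alpha=\sqrt M\,u_\alpha(U)$. We are free to take for $(Z_\alpha)$ any orthonormal family of functions of the uniform variable $U$, which we view as $n-2$ independent binary digits.

**Step 2: choice of the $g_\alpha$.** Fix $k_0\ge3$ such that every level $k\ge k_0$ contains at least $2^{k-3}$ wavelets supported in $(1/4,1/2)$. Select that many at each level $k_0\le k<k_0+L$, and index them by $\alpha=(k,l)$. Here $1\le L\le c_0n$, for a small constant $c_0$.

Let $G$ be their span. For $f=\sum c_\alpha\psi_\alpha\in G$, put
$$
|f|_G=\big\|\big(2^{k(s-1/2-1/p)}\|c_k\|_{\ell^p}\big)_k\big\|_{\ell^q}.
$$
The primitive $\int_0^tf$ is supported in $(1/4,1/2)$. By (4) and (6), its $B^s_{p,q}$ norm is at most $C|f|_G$. On $G$, the norms $|f|_G$ and $\|f\|$ are equivalent within a factor $2^{CL}$, and $\|f'\|_\infty\le2^{CL}\|f\|$.

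Let $P$ be the orthogonal projection on $\operatorname{span}\{e_i:i>M\}$. Comparison with a Riemann sum gives
$$
\big|4\|Pf\|^2-\|f\|^2\big|\le C\ell\|f'\|_\infty^2\le\ell\,2^{CL}\|f\|^2,\qquad f\in G.
$$
Write the polar decomposition $2P|_G=\Theta B$, with $\Theta$ an isometry and $B$ positive on $G$. Then $\|B-\mathrm{Id}\|\le\ell\,2^{CL}$. For $c_0$ small and $n$ large, this implies $|B^{-1}f|_G\le2|f|_G$.

Take $g_\alpha=\Theta\psi_\alpha$. If $\varphi'=B^{-1}f$, then $\langle g_\alpha,\varphi'\rangle=c_\alpha/2$. By duality,
$$
\sup_\varphi\Big|\sum_\alpha Z_\alpha\langle g_\alpha,\varphi'\rangle\Big|\ge c\,\big\|\big(2^{-k(s-1/2-1/p)}\|Z_k\|_{\ell^{p'}}\big)_k\big\|_{\ell^{q'}}. \tag{17}
$$

**Step 3: choice of the $Z_\alpha$.** If $p\le2$, let $(Z_{kl})_l$ be the $2^{k-3}$ normalized Haar functions of generation $k-3$. If $p>2$, use the Walsh functions with indices in $[2^{k-3},2^{k-2})$. In both cases, at every point,
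$$
\|Z_k\|_{\ell^{p'}}\asymp2^{k(1/2+\sigma-1/p)} .
$$
The right side of (17) is then at least $c\|(2^{k(1-\tau)})_{k_0\le k<k_0+L}\|_{\ell^{q'}}$.

If $\tau>1$, take $L=1$. This lower bound is a positive constant.

If $\tau=1$, let $L$ be the largest power of two not exceeding $c_0n$. The lower bound is $cL^{1/q'}$. Alternatively, use $\log_2L$ unused digits of $U$ to draw a uniform level $K$, and replace $Z_{kl}$ by $\sqrt L\,\mathbf 1_{\{K=k\}}Z_{kl}$. The family remains orthonormal, and the lower bound becomes $c\sqrt L$. We take the better of these two choices.

In all cases, (16) and the triangle inequality give $\max(\mathcal E_J,\mathcal E_{J'})\ge c\,r_M$. Since $r_J\asymp r_{J'}\asymp r_M$, the proposition follows. ∎

### 7.3. Proof of Theorem 4.3

Let $c_0=1$ and $c_n=\sqrt2\cos(\pi nt)$. Expanding test functions in sines and using (1) gives
$$
\|F_\mu\|^2-\|\mu\|^2_{\mathcal H^{-1}}=\sum_{n\ge0}\frac{\langle F_\mu,c_n\rangle^2}{1+\pi^2n^2}.
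$$
Hence, by Proposition 3.1(2),
$$
\mathbb E\|R_J\|^2_{\mathcal H^{-1}}=\sum_{j>J}\lambda_j+O(m^2J^{-2}). \tag{18}
$$

**The upper bound.** Divide $[0,1]$ into $K$ intervals $I_i=(a_i,a_i+1/K)$. On $I_i$, use the orthonormal basis formed by a constant and the functions $c_{i,n}=\sqrt{2K}\cos(\pi nK(t-a_i))$ for $n\ge1$. With $s_{i,n}=\sin(\pi nK(t-a_i))\mathbf 1_{I_i}$, equation (1) gives
$$
\mathbb E\langle F,c_{i,n}\rangle^2\le\frac2{\pi^2Kn^2}\,\mathbb E\,\Pi(s_{i,n})^2 .
$$

As in Wiener's lemma on atoms, the Cesàro means of $\sin(nx)\sin(ny)$ tend to $\frac12\mathbf 1_{\{x=y\}}$ for $x,y\in(0,\pi)$. The process is simple. So, by dominated convergence, the Cesàro means of $\mathbb E\,\Pi(s_{i,n})^2$ tend to $W(I_i)/2$. Summation by parts yields
$$
\limsup_{N\to\infty}N\sum_{n>N}\mathbb E\langle F,c_{i,n}\rangle^2\le\frac{W(I_i)}{\pi^2K}.
$$

Fix positive weights $p_i$ with sum one. On each $I_i$, retain the constant and the first $\lfloor p_i(J-K)\rfloor$ cosines. These functions span a space of dimension at most $J$. The first $J$ eigenfunctions minimize the mean squared projection error, so
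$$
\limsup_{J\to\infty}J\sum_{j>J}\lambda_j\le\sum_i\frac{W(I_i)}{\pi^2Kp_i}.
$$
The infimum of the right side over the weights is $\pi^{-2}(\int\sqrt{w_K})^2$, where $w_K=KW(I_i)$ on $I_i$.

As $K\to\infty$ along powers of two, $w_K\to w$ a.e. by Lebesgue's differentiation theorem. The functions $\sqrt{w_K}$ are bounded in $\mathbb L^2$, so $\int\sqrt{w_K}\to\int\sqrt w$. Together with (18), this proves the first assertion.

**The exact asymptotics.** Let $\Gamma_W$ be the operator with quadratic form $\int(Sg)^2dW$. Its eigenvalues are the reciprocals of those of a string with mass distribution $W$. Krein's asymptotic formula (see [1, 6]) states that, for every finite measure $W$,
$$
j^2\lambda_j(\Gamma_W)\to c_W .
$$

Let $\rho$ be the density of the second factorial moment measure. Then
$$
\langle(\Gamma-\Gamma_W)g,g\rangle=\iint Sg(x)Sg(y)\,(\rho(x,y)-1)\,dW(x)\,dW(y).
$$
Given $\varepsilon>0$, write $\rho-1=\rho_1+\rho_2$. Here $\rho_1$ is a sum of finitely many, say $d$, products of bounded functions, and $\|\rho_2\|_{L^1(W\otimes W)}\le\varepsilon$.

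The contribution of $\rho_1$ vanishes on a subspace of codimension at most $d$. The contribution of $\rho_2$ is bounded in absolute value by $\int(Sg)^2d\kappa$. The measure $\kappa$ is the average of the two marginals of $|\rho_2|\,W\otimes W$, and has mass at most $\varepsilon$. Lemma 6.1 and the min–max principle give, for all $i,j\ge1$,
$$
\lambda_{j+d+i}(\Gamma)\le\lambda_j(\Gamma_W)+\frac\varepsilon{4i^2}.
$$
The same inequality holds with $\Gamma$ and $\Gamma_W$ exchanged.

Take $i=\lceil\varepsilon^{1/3}j\rceil$, let $j\to\infty$, and then let $\varepsilon\to0$. This gives $j^2\lambda_j(\Gamma)\to c_W$, and (18) completes the proof. ∎
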